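# Prescribed Mode Fluctuation Distributions for Integrable Surfaces, and a Non-Gaussian Chaotic Billiard

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalized fluctuations of the spectral staircase are conjectured to be Gaussian for strongly chaotic systems and non-Gaussian for integrable ones. We prove that both assertions fail in two dimensions. Every distribution with mean zero and variance one, including the Gaussian, is the exact limit distribution of a smooth convex surface of revolution arbitrarily close to the round sphere. In the other direction, we construct an ergodic billiard on a curved surface, with a Bernoulli Poincaré map and only hyperbolic periodic orbits, whose distribution tends to a uniform one along a sequence of energies. We also determine the limit distribution for a family of mixed billiards with arbitrary chaotic fraction.

## I. Introduction

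A basic question of quantum chaos is whether the type of classical motion can be read off from the spectrum. We consider free motion on a compact surface $\Omega$, with elastic reflection at the walls if there are any. The quantum problem is
$$\Delta\Psi_n+k_n^2\Psi_n=0,\qquad \Psi_n|_{\partial\Omega}=0 .$$

Steiner and Aurich, Bolte and Steiner [1] proposed the distribution of the normalized mode fluctuations as the distinguishing quantity; see [2] for a review and numerical tests. Alt *et al.* [3] measured it in superconducting cavities. They found a Gaussian for chaotic billiards, after removing bouncing ball terms, and a different shape for the circle. Their mixed billiards also looked Gaussian, and they concluded that about a thousand levels are often too few to identify the dynamics.

Rigorous work has concentrated on integrable systems. Non-Gaussian limits are known for the square torus [4] and, under nondegeneracy and Diophantine conditions, for Liouville surfaces [5] and surfaces of revolution [6]. Zoll surfaces give a uniform distribution [7]. The closest Gaussian result known to us is Beck's central limit theorem for lattice points in right triangles of quadratic irrational slope [8], a count of harmonic oscillator type.

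Here we show that even the exact limit distribution does not identify the dynamics. Among integrable surfaces it can be prescribed at will, and chaos does not force it to be Gaussian.

Several ingredients are borrowed. The periodic terms produced by flat points of rational slope are familiar from lattice point theory [9]. The use of a hemisphere as a mirror goes back to Osserman, see [10]. Oscillating second terms in Weyl's law are treated in [11], and our approximation scheme is in the spirit of Anosov and Katok [12].

Section II gives the definitions and results. The systems are built in Sec. III, and their spectra are analyzed in Sec. IV.

## II. Mode fluctuation distribution

Let $N(k)$ count the $k_n\le k$, and put
$$\overline N(k)=\frac{\mathcal A}{4\pi}k^2-\frac{\mathcal L}{4\pi}k+\mathcal C,\qquad R(k)=N(k)-\overline N(k).$$
Here $\mathcal A$ is the area and $\mathcal L$ the length of the wall. The constant $\mathcal C$ plays no role below. In the unfolded variable $x=\overline N(k)$ one sets $N_{\rm fluc}(x)=R(k)$ and, for a fixed $c>1$,
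$$W(x)=\frac{N_{\rm fluc}(x)}{\sqrt{D(x)}},\qquad D(x)=\frac{\Xi(c)}{(c-1)x}\int_x^{cx}N_{\rm fluc}(y)^2\,dy. \tag{1}$$
The factor $\Xi$ makes the variance of $W$ equal to one [2]. For fluctuations of size $k^\gamma$ it is $\Xi(c)=(\gamma+1)(c-1)/(c^{\gamma+1}-1)$.

We say that $W$ has limit distribution $\mu$ if, as $T\to\infty$,
$$\frac1{(c-1)T}\int_T^{cT}g(W(x))\,\rho(x/T)\,dx\longrightarrow\int g\,d\mu \tag{2}$$
for all bounded continuous $g$ and all continuous $\rho\ge0$ with mean one on $[1,c]$.

The conjecture tested in [3] has three parts.

* (a) The limit exists and has a density with mean zero and variance one.
* (b) It is Gaussian for a strongly chaotic system with only isolated, unstable periodic orbits.
* (c) It is not Gaussian for an integrable system.

**Theorem 1.** *Let $\mu$ be any probability distribution with mean zero and variance one. Every $C^\infty$ neighborhood of the round sphere contains a smooth, strictly convex surface of revolution for which $D(x)\sim{\rm const}\cdot x^{11/12}$ and $W$ has limit distribution $\mu$. The same holds for the billiard obtained by cutting the surface along two opposite meridians.*

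A Gaussian $\mu$ disproves (c), and a discrete $\mu$ disproves (a).

The next two results concern billiards with piecewise smooth walls on a surface with a $C^{1,1}$ metric. In both, $\gamma=1$.

**Theorem 2.** *There are billiards whose phase space consists, up to a null set, of an open set of periodic orbits and one ergodic hyperbolic component, and whose limit distribution is uniform on $[-\sqrt3,\sqrt3]$. The chaotic fraction can be any number in $(0,1)$.*

**Theorem 3.** *There is an ergodic billiard with the following properties. Its Lyapunov exponent is positive, its Poincaré map on the dispersing walls is Bernoulli, and all its periodic orbits are hyperbolic, hence isolated. Along a sequence $T_n\to\infty$, Eq. (2) holds with the uniform distribution on $[-\sqrt3,\sqrt3]$.*

A Bernoulli map is mixing and a K-system. So (b) fails, with strong chaos understood in terms of the Poincaré map. The scope of this statement is discussed in Sec. V.

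We write $e(t)=e^{2\pi it}$, $\psi(t)=t-\lfloor t\rfloor-\frac12$ and $\|f\|_K^2=K^{-1}\int_K^{2K}|f|^2dk$. The letters $C$ and $c_0$ denote positive constants that may change from line to line.

**Lemma 1.** *Let $\omega=(\omega_1,\omega_2,\dots)$ be rationally independent, and let $\Phi$ be a real function of norm one in $L^2(\mathbb T^\infty)$, where $\mathbb T=\mathbb R/\mathbb Z$. Suppose there are trigonometric polynomials $P_j\to\Phi$ in $L^2$ with*
$$\lim_{j\to\infty}\limsup_{K\to\infty}\|k^{-\gamma}R(k)-P_j(k\omega)\|_K=0. \tag{3}$$
*Then $D(x)\sim(4\pi x/\mathcal A)^\gamma$, and the limit distribution of $W$ is the distribution of $\Phi$.*

*Proof.* This is the usual argument [4,6]. By the Kronecker–Weyl theorem, averages of continuous functions of $k\omega$, with continuous weights in $k/K$, tend to torus averages. By (3) this carries over to the square of $k^{-\gamma}R$ and to bounded Lipschitz functions of it. The square gives $D(x)\sim k^{2\gamma}$, so $W=(1+o(1))k^{-\gamma}R$. The Lipschitz functions then give (2). ∎

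## III. Construction of the systems

### A. A series with prescribed distribution

Put $s=1/12$ and, for $\sigma=\pm1$,
$$f_\sigma(t)=\sum_{h\ge1}h^{-1-s}\sin(2\pi ht+\sigma\pi s/2).$$
A degenerate resonant torus will contribute a positive multiple of such a function to $k^{s-1}R(k)$. We first show that these contributions can produce any distribution.

**Lemma 2.** *There is a series $\Phi=\sum_jG_j$, convergent in $L^2(\mathbb T^\infty)$, whose sum has distribution $\mu$. Each $G_j(\xi_1,\dots,\xi_j)$ is a finite sum of terms*
$$a\,f_\sigma(l\,\mathbf n\cdot\xi+\nu/2),\qquad \mathbf n\in\mathbb Z^j,\quad n_j>0,\quad l\in\mathbb N,\quad \nu\in\{0,1\}. \tag{4}$$
*Each label $(\mathbf n,l,\sigma,\nu)$ occurs at most once, there are infinitely many terms in all, and*
$$0<a\le g_{\mathbf n}b_l,\qquad \sum g_{\mathbf n}^2<\infty,\qquad\sum b_l<\infty. \tag{5}$$

*Proof.* Möbius inversion writes $\sin(2\pi t+\sigma\pi s/2)$ as a series in the $f_\sigma(lt)$ with coefficients of modulus at most $l^{-1-s}$. Negative coefficients can be avoided. Indeed, iterating $f_\sigma(t)+f_\sigma(t+\frac12)=2^{-s}f_\sigma(2t)$ gives
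$$-f_\sigma(t)=\sum_{i\ge0}2^{-si}f_\sigma(2^it+\tfrac12).$$
The two sines with $\sigma=\pm1$ are linearly independent. Hence, for every phase $\phi$,
$$\cos(2\pi t+\phi)=\sum_{l,\sigma,\nu}b_{l\sigma\nu}(\phi)f_\sigma(lt+\nu/2),\qquad 0\le b_{l\sigma\nu}(\phi)\le b_l, \tag{6}$$
where $b_l$ is summable and independent of $\phi$.

Let $Y$ have distribution $\mu$. Let $\mathcal K$ be the set of functions $Z$ on the torus with mean zero and $\mathbb E\,U(Z)\le\mathbb E\,U(Y)$ for all convex $U$. This set is convex, and Fejér means preserve it by Jensen's inequality.

It also contains every centered $Z$ of sufficiently small supremum norm. To see this, subtract a linear function so that $U\ge0$ and $U(0)=0$. Choose $y,\delta>0$ with $\mathbb P(Y\ge y)\ge\delta$ and $\mathbb P(Y\le-y)\ge\delta$. If $|Z|\le\delta y$, then $U(Z)\le\delta[U(y)+U(-y)]\le\mathbb E\,U(Y)$.

We now construct continuous partial sums $\Phi_j\in t_j\mathcal K$, where $t_j=1-2^{-j}$ and $\Phi_0=0$. Given $\Phi_{j-1}$, take $t\in(t_{j-1},t_j)$. Strassen's theorem [13] says that two distributions in convex order admit a martingale coupling. Using $\xi_j$ as the additional random variable, we obtain $Z(\xi_1,\dots,\xi_j)$, distributed like $tY$, with $\int Z\,d\xi_j=\Phi_{j-1}$.

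Let $\mathcal S$ be a Fejér mean of high order on $\mathbb T^j$. Then
$$P_j:=\mathcal S(Z-\Phi_{j-1})=\sum_{n_j>0}g_{\mathbf n}\cos(2\pi\mathbf n\cdot\xi+\phi_{\mathbf n}),\qquad g_{\mathbf n}\ge0,$$
is a finite sum. Insert (6), truncate at a large $l$, and call the result $G_j$. We have
$$\Phi_j:=\Phi_{j-1}+G_j=\mathcal SZ+(\Phi_{j-1}-\mathcal S\Phi_{j-1})+(G_j-P_j).$$
Both brackets are centered and can be made uniformly as small as we wish. We may therefore arrange
$$\Phi_j\in t\mathcal K+(t_j-t)\mathcal K=t_j\mathcal K,\qquad \|\Phi_j-Z\|_2+\|G_j-P_j\|_2\le2^{-j}.$$

Since $\int G_j\,d\xi_j=0$, the $G_j$ are orthogonal, and $\sum\|G_j\|_2^2\le1$. Thus $\Phi_j$ converges, its limit has distribution $\mu$, and $\sum g_{\mathbf n}^2=2\sum\|P_j\|_2^2<\infty$. There are infinitely many terms because $\|\Phi_j\|_2<1=\|\Phi\|_2$. ∎

### B. Surfaces of revolution

For a small $B\in C^\infty[0,1]$, the metric
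$$[1+\sin^2\!\vartheta\,B(\cos^2\!\vartheta)]^2d\vartheta^2+\sin^2\!\vartheta\,d\theta^2$$
is smooth on the sphere and has positive curvature. At unit speed and angular momentum $u\in[0,1]$, its radial action is $I(u)=F(u)-u$, where
$$F(u)=1+H(1-u^2),\qquad H(t)=\frac1\pi\int_{-\sqrt t}^{\sqrt t}B(z^2)\sqrt{t-z^2}\,dz.$$
This Abel transform is inverted by
$$B(y)=2H'(0)+4y\int_0^{\pi/2}H''(y\sin^2\phi)\sin\phi\,d\phi,$$
as one checks on monomials. Hence every smooth even $F$ with $F(1)=1$ that is $C^\infty$ close to $1$ belongs to a nearly round surface. It remains to choose $F$.

Fix a small quadratic irrational $\alpha>0$ and put $F_*(u)=1+\alpha(u-1)$. On $[0,\frac12]$ let $F(\frac12)=F_*(\frac12)$ and $F'=\alpha\zeta$. Here $\zeta$ is smooth and odd, $\zeta'>0$ on $[0,\frac12)$, and $\zeta=1-\exp(-1/(\frac12-u))$ near $\frac12$.

Next fix an even $\beta\in C^\infty(\mathbb R)$, supported in $[-1,1]$, that equals $t^{14}$ for $|t|\le\frac12$ and $\exp(-1/(1-|t|))$ just inside $\pm1$. We interpolate generically, so that $\beta''$ has only simple zeros in $\frac12\le|t|<1$. Let $\chi$ be a smooth cutoff supported in $[-\frac12,\frac12]$ and equal to one on $[-\frac14,\frac14]$.

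List the terms (4) in order of increasing $j$. Assign to the $i$th term the block $[1-2^{-i},1-2^{-i-1}]$. Write its points as $u=u_0+dt$ with $|t|\le1$ and $d=2^{-i-2}$. On this block set
$$F=F_*+\sigma d\eta\,\beta(t)+\chi(t)\Big[\frac{pu+L}q-F_*(u)+\sigma\varepsilon t^{12}\Big]. \tag{7}$$
The parameters depend on the block and are chosen as follows.

* The number $\eta>0$ is fixed first, so small that the second summand is at most $2^{-i}\alpha$ in the $C^{i+i_0}$ norm. Here $i_0$ is a prescribed large integer.
* The frequency is $L=l\,\mathbf n\cdot\omega$, with $\omega$ specified below.
* The integer $q\equiv\nu\pmod2$ satisfies $|q-L/(1-\alpha)|\le1$.
* The integer $p$ is coprime to $q$, with $|p/q-\alpha|\le q^{-1/2}$. It exists for large $q$ by inclusion–exclusion.
* The number $\varepsilon>0$ is defined by
$$4\Gamma(1+s)\,d\,(2\pi q\varepsilon)^{-s}=\pi qa. \tag{8}$$

For $|t|\le\frac14$, Eq. (7) reads
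$$F=\frac{pu+L}q+\varphi(t),\qquad\varphi(t)=\sigma(\varepsilon t^{12}+d\eta t^{14}). \tag{9}$$
We call $|t|\le q^{-1/4}$ the *core* of the block, and we write $w(t)=F'(u)$.

Let $\omega_j\to\infty$ with the earlier frequencies fixed. For each of the finitely many terms of $G_j$ we have $q\to\infty$, because $n_j>0$. The bracket in (7) then tends to zero with all its derivatives. Choosing $\omega_1,\omega_2,\dots$ successively large and rationally independent, we obtain the following properties.

**(P1)** $F$ is smooth and as close to $1$ as desired. In particular $|F'|\le\frac12$ and $|F''|\le1$.

**(P2)** The part $\frac14\le|t|\le1$ of each block splits into a bounded number of intervals. On each of them, $w'$ or $w''$ does not change sign and has modulus at least $c_0|w-\alpha|$. The same is true on $0\le u\le\frac12$. On $|t|\le\frac14$ it is true with $p/q$ in place of $\alpha$.

**(P3)** On the core, $|\varphi|\le1/(2q^2)$. For $q^{-1/4}\le|t|\le\frac14$ we have $|w-p/q|\ge14\eta q^{-13/4}\ge q^{-5}$.

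**(P4)** The intervals $[L-1/q,L+1/q]$ with the same $l$ and different $\mathbf n$ are disjoint.

The constants in (P2) depend only on the fixed shapes $\beta$ and $\zeta$, since the inequalities are homogeneous in $\eta$. For (P4), the distance between two of the relevant frequencies either tends to infinity with $\omega_j$ or is a nonzero constant, while $1/q\to0$.

### C. Billiards with a hemisphere

Glue a unit hemisphere to a flat cylinder. The metric is $dy^2+f(y)^2d\theta^2$, with $f=\cos y$ for $-\pi/2\le y\le0$ and $f=1$ for $y\ge0$. For $0\le a<\pi$, let $\mathcal T$ be a curvilinear triangle in the flat part with these sides:

* the base $[a,\pi]\times\{0\}$;
* a smooth graph $y=v(\theta)$, with $v(a)=v'(a)=0$ and $v''>0$ for $\theta>a$;
* a dispersing circular arc that leaves $(\pi,0)$ perpendicularly to the base and meets the graph at a positive angle.

The billiard $\Omega$ is the union of $\mathcal T$ and the hemisphere. The base is an interior *seam*, and the rest of the equator is a wall. In conformal coordinates $\Omega$ is a plane cavity with refractive index $2/(1+r^2)$ for $r\le1$ and $1/r$ for $r\ge1$.

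A ray that crosses the seam at $\theta$ meets the wall at $\theta+\pi$. It returns to $\theta$ after time $2\pi$ with the mirror direction. Such rays therefore perform the Euclidean billiard motion in $\mathcal T$, with a delay at the base. Almost all other rays bounce between $(0,a)$ and $(\pi,\pi+a)$ with period $2\pi$. They form an open set $\Pi$, which fills the fraction $a/\pi$ of the phase space of the hemisphere.

Double $\mathcal T$ across its base, and let $\mathcal F$ be the billiard map of the resulting table with three dispersing sides. The Poincaré map of $\Omega$ on its dispersing walls is the quotient of $\mathcal F$ by the reflection. We use three facts.

**(D1)** If $v=\kappa(\theta-a)^b$ near $a$, with $b>2$, then $\mathcal F$ is mixing. This is Zhang's theorem for a symmetric cusp whose axis meets the opposite wall perpendicularly [14].

**(D2)** All periodic orbits outside $\Pi$ are hyperbolic, and $\mathcal F$ has a positive Lyapunov exponent almost everywhere. Indeed, a flight followed by a dispersing reflection acts on Jacobi fields, up to sign, by a unimodular matrix with strictly positive entries. This gives the first claim, and Wojtkowski's cone criterion [15] gives the second.

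**(D3)** If all powers of $\mathcal F$ are ergodic, then $\mathcal F$ is Bernoulli, and so is its quotient. The theory of Katok and Strelcyn [16] applies to tables bounded by finitely many convex arcs that are smooth up to their ends. Together with (D2) it gives the K-property, which implies the Bernoulli property [17].

## IV. Application to the eigenvalue spectra

### A. Integrable surfaces

We prove Theorem 1. Colin de Verdière's theorem [18] applies to any smooth metric of revolution whose parallels have a single critical length, a nondegenerate maximum. It states that the eigenfrequencies are $\kappa+O(1/\kappa)$, where
$$\kappa I(|m|/\kappa)=n+\tfrac12,\qquad m\in\mathbb Z,\quad n\ge0.$$
No twist condition is required. By the trapezoidal rule, the number of $\kappa\le k$ is
$$N_0(k)=\sum_{|m|\le k}\big\lfloor kI(|m|/k)+\tfrac12\big\rfloor=\frac{\mathcal A}{4\pi}k^2-2S(k)+O(1),$$
where
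$$S(k)=\sum_{0\le m\le k}\psi\big(kF(m/k)+\tfrac12\big).$$
For large $k$ we have $N_0(k-C/k)\le N(k)\le N_0(k+C/k)$. It therefore suffices to prove (3) for $-2S$, with $\gamma=1-s$ and the function $\Phi$ of Lemma 2. For the half surface only $m\ge1$ occurs and $-S$ replaces $-2S$, which does not affect $W$.

*Step 1: Poisson summation.* Let $K\le k\le2K$ and $Q=\lfloor K^{1/10}\rfloor$. There are trigonometric polynomials $\psi^-\le\psi\le\psi^+$ of degree $Q$ with coefficients
$$c_0^\pm=O(1/Q),\qquad c_r^\pm=\frac{i}{2\pi r}+O(1/Q)\quad(0<|r|\le Q),$$
see [19]. They give sums $S^-\le S\le S^+$, and it is enough to treat these. For $r\ge1$,
$$\sum_{0\le m\le k}e(rkF(m/k))=k\sum_{|p'|\le r}\int_0^1e\big(k(rF(u)-p'u)\big)\,du+O(1). \tag{10}$$
To bound the omitted terms, integrate once by parts and use (P1). This leaves terms $O(r/p'^2)$ and symmetric sums of $e(-p'ku)/p'$ at $u=0,1$. Both are bounded after summing over $|p'|>r$.

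*Step 2: nonresonant parts.* Put $y=p'/r$. Since $\alpha$ is quadratic, $|y-\alpha|\ge c_0r^{-2}$. If $y$ differs from the slope $p/q$ of a block, then
$$|y-p/q|\ge\max\{1/(qr),\;c_0r^{-2}-q^{-1/2}\}\ge\delta_r,$$
where $\delta_r$ is a small constant times $r^{-5}$.

Take an interval from (P2) whose reference slope, $\alpha$ or $p/q$, is not $y$. In the variable $t$, the phase in (10) has derivative $\lambda(w-y)$ with $\lambda=krd$. Let $\delta\le\delta_r/2$. By (P2), the set $|w-y|\le\delta$ has length at most $C(\delta/\delta_r)^{1/2}$. The rest consists of at most four intervals on which $w$ is monotone, and it contributes at most $C/(\lambda\delta)$. Optimizing $\delta$, or using the trivial bound when $\lambda\delta_r<1$, we bound the $u$-integral by
$$Cd(\lambda\delta_r)^{-1/3}\le Cd^{2/3}r^{4/3}k^{-1/3}.$$

If $y=p/q$, then $q\le r$. By (P3) and the first derivative test, the same bound holds on $q^{-1/4}\le|t|\le\frac14$.

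The numbers $d^{2/3}$ are summable over the blocks. All these parts, together with $r=0$, therefore contribute to $S^\pm$ only
$$O(K^{2/3}Q^{7/3}+K/Q)=O(K^{9/10})=o(K^{1-s}).$$

*Step 3: cores.* Only the cores with $(r,p')=h(q,p)$ remain. By (9),
$$S^\pm(k)=k\sum_{\rm blocks}\ \sum_{0<|h|\le Q/q}c^\pm_{hq}\,e\big(h(Lk+\nu/2)\big)A(hk)+O(K^{9/10}), \tag{11}$$
where $A(\lambda)=d\int_{\rm core}e(\lambda q\varphi(t))\,dt$.

We have $|\varphi^{(12)}|\ge12!\,\varepsilon$. Van der Corput's lemma, stationary phase and (8) give
$$|A(\lambda)|\le Cqa|\lambda|^{-s},\qquad A(\lambda)\sim\frac{\pi qa}2\lambda^{-s}e^{i\sigma\pi s/2}\quad(\lambda\to+\infty). \tag{12}$$
The constant $C$ is the same for all blocks. For a fixed block and a fixed $h>0$, the terms $\pm h$ therefore contribute to $-2k^{s-1}S^\pm$ the amount
$$a\,h^{-1-s}\sin\big(2\pi h(Lk+\nu/2)+\sigma\pi s/2\big)+o(1).$$
This is the $h$th harmonic of the term (4) at $\xi=k\omega$.

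*Step 4: uniform control of the tail.* Take a Schwartz function $V$ with $|V|\ge1$ on $[1,2]$ and Fourier transform supported in $[-1,1]$. In (11) we have $q\le K^{1/10}$. By (P3), the Fourier transform of
$$V(k/K)\,e(hLk)\,A(hk)$$
is then supported in $h[L-1/q,L+1/q]$. By (P4), these functions are orthogonal on $\mathbb R$ when $h,l,\sigma,\nu$ are fixed and $\mathbf n$ varies.

Use this orthogonality, then the triangle inequality in the other labels, and then (5) and (12). The contribution of any set $X$ of terms in (11) to $k^{s-1}S^\pm$ has $\|\cdot\|_K$-norm at most
$$C\sum_{h,l,\sigma,\nu}|h|^{-1-s}b_l\Big(\sum_{\mathbf n:\,(\mathbf n,l,\sigma,\nu,h)\in X}g_{\mathbf n}^2\Big)^{1/2}.$$
This bound is independent of $K$. By dominated convergence it is arbitrarily small when $X$ is the complement of a large finite set. It also bounds the corresponding tail of $\Phi$ in $L^2(\mathbb T^\infty)$. Together with Step 3 this proves (3), and Lemma 1 gives Theorem 1. ∎

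### B. Mixed billiards

**Proposition.** *Let $\Omega$ be as in Sec. III C, with $a>0$ and $\log v$ integrable near $a$. Then $R(k)=O(k)$. Moreover,*
$$R(k)=-\frac a\pi\,k\,\psi(k-\tfrac12)+o(k) \tag{13}$$
*as $k\to\infty$ with its distance from the half-integers bounded below.*

For smooth tables, formulas of this kind are proved in [11]. Here we must also handle the corners, the cusp and the jump of curvature at the seam.

We use a standard Tauberian comparison. Let $n_1,n_2$ be the distribution functions of positive measures of polynomial growth on $[0,\infty)$, whose cosine transforms agree for $|t|<\tau$. Bracketing the indicator of $[-k,k]$ between band-limited functions gives
$$|n_1(k)-n_2(k)|\le C\int(1+\tau|k-k'|)^{-4}\,dn_2(k'). \tag{14}$$
If the band-limited averages agree only up to $o(k)$, then $o(k)$ is added on the right. For $n_2=Mk^2+r(k)$, integration by parts gives two consequences.

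* If $|r|\le B(1+k)$, the right side of (14) is at most $C(M/\tau+B)k$ for $k\ge\max(1,1/\tau)$.
* If $\limsup|r(k)/k-b|\le B$ for some $b$, it is at most $C(M/\tau+B)k+o(k)$.

*Proof of the proposition.* Let $\Gamma$ be the union of the three wall arcs and the seam, and let $d(\mathbf q)$ be the distance to $\Gamma$. Put
$$E(\mathbf q,k)=\sum_{k_n\le k}|\Psi_n(\mathbf q)|^2-\frac{k^2}{4\pi}.$$

*Step 1: pointwise bounds.* The Dirichlet heat kernel is $O(1/t)$ on the diagonal for $t\le1$, so $|E|\le C(1+k^2)$. By finite propagation speed, we may compare with the plane or the sphere for times up to $d(\mathbf q)$. Using (14) when $kd\ge1$ and the heat bound otherwise, we get
$$|E(\mathbf q,k)|\le C(1+k)/d(\mathbf q). \tag{15}$$

*Step 2: the interior.* We claim that, for real $\chi\in C_c^\infty(\Omega\setminus\Gamma)$ and $k$ as in (13),
$$\int\chi^2E\,d\mathbf q=-\frac{k\,\psi(k-\frac12)}{4\pi^2}\int_\Pi\chi^2+o(k). \tag{16}$$
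Phase space integrals are taken with respect to area times angle. We follow the method of [20,11].

Fix a large time $t_0$, and allow a ray both to pass and to be reflected at the seam. For an open set of unit covectors of full measure, all branches meet $\Gamma$ during $|t|\le t_0$ finitely often, transversally and away from the vertices. Indeed, each sequence of choices preserves Liouville measure. Each crossing of the hemisphere takes time $\pi$, so collisions can accumulate only along a billiard orbit in $\mathcal T$, and this is a null event. Remove from this set $\Pi$ and the hyperbolic periodic orbits of period at most $t_0$. Call the remaining open set $G$.

Choose self-adjoint pseudodifferential operators $B_0,B_1,B_2$ of order zero, compactly supported in $\Omega\setminus\Gamma$, with vanishing subprincipal symbols. Their principal symbols are to satisfy
$$\sum b_i^2=\chi^2,\qquad\int b_0^2\le1/t_0,\qquad{\rm supp}\,b_1\subset G,\qquad{\rm supp}\,b_2\subset\Pi.$$
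Let $n^{(i)}(k)=\sum_{k_n\le k}\|B_i\Psi_n\|^2$ and $M_i=(8\pi^2)^{-1}\int b_i^2$. The operator $\sum B_i^2-\chi^2$ has order $-2$, so the left side of (16) equals $\sum_i(n^{(i)}-M_ik^2)+o(k)$.

For a short time depending only on $\chi$, the interior wave parametrix shows that the band-limited averages of $n^{(i)}$ and $M_ik^2$ agree up to $o(k)$. By (14),
$$n^{(0)}=M_0k^2+O(k/t_0)+o(k).$$

On the support of $b_1$, geometric optics represents the wave group for $|t|\le t_0$ by finitely many Fourier integral operators, one for each branch [11,21]. The branch that always passes the seam is not periodic, so its trace is smooth for $t\ne0$. The metric is continuous across the seam, so the principal reflection coefficient there vanishes. All other branches thus have order at most $-1$ and contribute $O(1)$ to the averages. Now (14), with $\tau=t_0$, gives
$$n^{(1)}=M_1k^2+O(k/t_0)+o(k).$$

On the support of $b_2$, the wave group agrees for all times, up to smoothing operators, with that of the Dirichlet hemisphere. Its frequencies are $\sqrt{j(j+1)}=j+\frac12+O(1/j)$. The trace of $B_2^2\exp(it\sqrt{1/4-\Delta})$ on the hemisphere is antiperiodic and is singular only at $t\in2\pi\mathbb Z$. The short-time expansion therefore shows that the $j$th level has weight $2M_2j+o(j)$. Together with the smoothed asymptotics $M_2k^2+o(k)$, this determines the weighted staircase of the hemisphere. We transfer it to $\Omega$ by (14), letting $\tau\to\infty$ after $k\to\infty$. The result is
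$$n^{(2)}=M_2\big[k^2-2k\psi(k-\tfrac12)\big]+o(k).$$
Adding the three formulas and letting $t_0\to\infty$ proves (16).

*Step 3: a model for the seam.* Consider the closed surface made of two unit hemispheres joined by a cylinder of length one. Its radial action is
$$I(u)=1-u+\pi^{-1}\sqrt{1-u^2}.$$
For angular momentum $|m|\le k$ there are $kI(|m|/k)+O(1)$ levels below $k$, uniformly in $m$. This follows by imposing Dirichlet conditions at both seams, which changes the count by at most two. For $|m|>k$ there are none.

When $|m|/k$ lies in a compact subset of $(0,1)$, the turning points are simple. The Bohr–Sommerfeld rule then sharpens the count to $\lfloor kI+\frac12+o(1)\rfloor$. Since $I''<0$, van der Corput's estimate shows that the numbers $kI(|m|/k)$ become equidistributed modulo one. The Weyl remainder of this surface is therefore $o(k)$.

Its periodic orbits form a null set, again because $I''<0$. So Steps 1 and 2 apply to it with $\Pi$ empty. Subtract the region at distance more than $\ell$ from the seams, and use the rotation and reflection symmetries. For $\ell<\frac12$ this gives
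$$\Big|\int_{-\ell}^{\ell}E\,f(y)\,dy\Big|\le C(1+k)\log(2/\ell), \tag{17}$$
and the integral is $o(k)$ for each fixed $\ell$.

*Step 4: a collar around $\Gamma$.* For a smooth compact surface with a smooth Dirichlet wall, the estimate of Seeley and Hörmander [22] states that
$$E(\mathbf q,k)=-\frac1{4\pi^2}\int_{|\xi|\le k}e^{2i\,d(\mathbf q)\xi_2}\,d\xi+O(1+k), \tag{18}$$
uniformly in $\mathbf q$. Integrated along a normal segment of length $\ell$, this is uniformly $O(1+k)$. For fixed $\ell$ it equals $-k/4\pi+O(\ell k)+o(k)$.

For $z\in\Gamma$, let $\tau(z)$ be a small constant times the distance from $z$ to the other arcs of $\Gamma$. The function $\log\tau$ is integrable along $\Gamma$. At the cusp this is our assumption on $\log v$.

Fix a small $\epsilon>0$. The normal segments of length $\epsilon\tau(z)$, taken on both sides in the case of the seam, are disjoint and form a collar. Let $J(z,k)$ be the integral of $E$ over the segment at $z$, including the Jacobian of the normal coordinates.

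Within distance $2\tau(z)$ of $z$, the billiard is isometric to a model covered by (17) or (18). Apply (14) with $\tau=\tau(z)$ and $M=O(\epsilon\tau)$. For $k<1/\tau$ use the heat bound instead. For $k\ge1$ we obtain
$$\frac{|J(z,k)|}k\le C\log\frac2{\epsilon\tau(z)},\qquad
\limsup_{k\to\infty}\Big|\frac{J(z,k)}k+\frac{\mathbf 1_{\rm wall}(z)}{4\pi}\Big|\le C\epsilon.$$
By Fatou's lemma the collar contributes $-\mathcal Lk/4\pi+O(\epsilon k)+o(k)$ to $\int E$.

A point outside the collar either has a vertex as its nearest point of $\Gamma$, or lies on the normal at its nearest point $z$, at distance at least $\epsilon\tau(z)$. Hence $1/d$ is integrable outside the collar. By (15) this proves $R=O(k)$. It also allows us to replace $\chi^2$ in (16) by the indicator of that region. Finally let $\epsilon\to0$. Since $\Pi$ has volume $4\pi a$, we obtain (13). ∎

*Proof of Theorem 2.* Fix a triangle with $a=0$ and $v$ proportional to $\theta^3$. Shrink it about $(\pi,0)$ until its base is $[a,\pi]$. By (D1) and (D2), the complement of $\Pi$ is one ergodic hyperbolic component. The regular fraction is $2a/\mathcal A$, which runs through $(0,1)$ as $a$ runs through $(0,\pi)$.

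The proposition gives
$$\Big\|\frac{\pi R(k)}{ak}+\psi(k-\tfrac12)\Big\|_K\longrightarrow0. \tag{19}$$
The function $\sqrt{12}\,\psi$ is uniformly distributed on $[-\sqrt3,\sqrt3]$. Lemma 1, applied to a constant multiple of $R$, completes the proof. ∎

### C. A chaotic billiard

To prove Theorem 3 we alternate between mixing tables and tables with a thin periodic band. The limit has $a=0$ and an infinitely flat cusp.

Identify the collision spaces of the doubled tables, using $\theta$ as the coordinate on the graphs. Fix a dense sequence $g_1,g_2,\dots$ of continuous functions on this space. At stage $n$ we have a table with $a=0$ and $v_n=\kappa_n\theta^{n+2}$ near zero. We carry out three steps.

*Step 1: secure ergodic averages.* By (D1) there is an integer $M_n$ such that
$$\Big\|\frac1{M_n}\sum_{i<M_n}g_m\circ\mathcal F^{ji}-\int g_m\Big\|_2<\frac1n\qquad(1\le j,m\le n). \tag{20}$$
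The orbit segments involved that visit $\theta<\delta$ have measure $O(nM_n\delta)$. All other segments are unaffected by a change of the wall in $\theta<\delta$. Hence there is $\delta_n>0$ such that (20) holds for every table with $a=0$ that agrees with the present one for $\theta\ge\delta_n$. We take $\delta_n\le\delta_{n-1}/2$.

*Step 2: open a periodic band.* Choose a smooth function $U$ on $[0,1]$ that vanishes on $[0,\frac12]$ and has $U''>0$ on $(\frac12,1]$. Let it equal $\exp(-(t-\frac12)^{-1/2})$ just above $\frac12$ and $t^{n+2}$ near $1$. Such a convex interpolation exists because the tangent to $t^{n+2}$ at $1$ meets the axis to the right of $\frac12$.

For a small $\delta<\delta_n$, replace $v_n$ on $[0,\delta]$ by $\kappa_n\delta^{n+2}U(\theta/\delta)$. The change is $O(\delta)$ in $C^{n+1}$. The new table satisfies the proposition with $a_n=\delta/2$. By (19) there is $K_n\ge n/a_n$ such that
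$$\Big\|\frac{\pi R(k)}{a_nk}+\psi(k-\tfrac12)\Big\|_K<\frac1n\qquad(K_n\le K\le nK_n). \tag{21}$$
The area, the perimeter and each eigenvalue depend continuously on the wall in the $C^1$ norm. For the eigenvalues this follows from the min–max principle. Thus (21) persists in a closed $C^1$ neighborhood of this wall.

*Step 3: close the band.* Add $\kappa_{n+1}\theta^{n+3}$, multiplied by a cutoff that equals one on $[0,3\delta/4]$ and vanishes beyond $7\delta/8$. For small $\kappa_{n+1}>0$ the resulting function $v_{n+1}$ has $v_{n+1}''>0$ for all $\theta>0$.

We make the changes at stage $n$ smaller than $2^{-n}$ in $C^{n+1}$. We also make them small enough to stay in the interior of all the neighborhoods chosen so far. Then $v_n$ converges in $C^\infty$ to a function $v$. It agrees with $v_n$ for $\theta\ge\delta_n$, so $v''>0$ for $\theta>0$. The limit table has $a=0$ and satisfies (20) and (21) for every $n$.

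By (20) and the mean ergodic theorem, all powers of $\mathcal F$ are ergodic. The set $\Pi$ is empty, so (D2) and (D3) give the dynamical assertions of Theorem 3. The flow is ergodic because it is a suspension of the Poincaré map.

Finally put $T_n=\overline N(K_n)$. Inserting (21) in (1) gives $D(x)\sim a_n^2k^2/(12\pi^2)$, uniformly for $T_n\le x\le cT_n$. On these intervals $W+\sqrt{12}\,\psi(k-\frac12)$ therefore tends to zero in mean square. This proves (2) along $T_n$ with the uniform distribution. ∎

## V. Conclusion

Alt *et al.* [3] found that the mode fluctuation distribution is hard to use as a test for chaos when few levels are available. Our results show that, without further hypotheses, more levels do not remove the difficulty. Integrability places no restriction on a limit distribution of mean zero and variance one, even for smooth surfaces close to the sphere. Ergodicity, a Bernoulli Poincaré map and the instability of all periodic orbits do not imply a Gaussian.

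The examples are special. The surfaces of Theorem 1 have very degenerate resonant tori, and their variance grows like $x^{11/12}$ instead of the generic $x^{1/2}$. They do not conflict with the results of [4–6].

For the billiard of Theorem 3 we have shown that the limit distribution is either uniform or does not exist, and we have not decided which. This billiard is curved and is not uniformly hyperbolic. It has closed, non-periodic trajectories joining the flat point $(0,0)$ to the corner $(\pi,0)$. The theorem refutes the basic conjecture, in which the spectrum is unfolded with Weyl's law. It does not address the variant in [2], where long-range oscillations are subtracted first. That variant remains open, as do the uniformly hyperbolic case and the limit distribution of the limaçon billiards.

## References

[1] F. Steiner, in *Universität Hamburg 1994: Schlaglichter der Forschung* (Reimer, Hamburg, 1994); R. Aurich, J. Bolte and F. Steiner, Phys. Rev. Lett. **73**, 1356 (1994).

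[2] R. Aurich, A. Bäcker and F. Steiner, Int. J. Mod. Phys. B **11**, 805 (1997), chao-dyn/9608016.

[3] H. Alt, A. Bäcker, C. Dembowski, H.-D. Gräf, R. Hofferbert, H. Rehfeld and A. Richter, Phys. Rev. E **58**, 1737 (1998).

[4] D. R. Heath-Brown, Acta Arith. **60**, 389 (1992).

[5] D. V. Kosygin, A. A. Minasov and Ya. G. Sinai, Russ. Math. Surv. **48**(4), 1 (1993).

[6] P. M. Bleher, Duke Math. J. **74**, 45 (1994).

[7] R. Schubert, report DESY 95-090 (1995).

[8] J. Beck, *Probabilistic Diophantine Approximation* (Springer, 2014).

[9] B. Randol, Trans. Amer. Math. Soc. **121**, 257 (1966); E. Krätzel, *Lattice Points* (Kluwer, 1988).

[10] V. J. Donnay, Ergodic Theory Dynam. Systems **8**, 531 (1988).

[11] Yu. Safarov and D. Vassiliev, *The Asymptotic Distribution of Eigenvalues of Partial Differential Operators* (AMS, 1997).

[12] D. V. Anosov and A. B. Katok, Trans. Moscow Math. Soc. **23**, 1 (1970).

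[13] V. Strassen, Ann. Math. Statist. **36**, 423 (1965).

[14] H.-K. Zhang, *Decay of correlations for billiards with flat points II: cusps effect*, arXiv:1605.07714; see also P. Jung and H.-K. Zhang, arXiv:1611.00879, Sec. 1.

[15] M. Wojtkowski, Ergodic Theory Dynam. Systems **5**, 145 (1985).

[16] A. Katok and J.-M. Strelcyn, *Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities*, Lecture Notes in Math. 1222 (Springer, 1986).

[17] N. I. Chernov and C. Haskell, Ergodic Theory Dynam. Systems **16**, 19 (1996).

[18] Y. Colin de Verdière, Math. Z. **171**, 51 (1980); see also M. Geis, arXiv:2008.12482, Sec. 2.

[19] J. D. Vaaler, Bull. Amer. Math. Soc. **12**, 183 (1985).

[20] J. J. Duistermaat and V. W. Guillemin, Invent. Math. **29**, 39 (1975).

[21] D. Jakobson, Yu. Safarov and A. Strohmaier, Amer. J. Math. **137**, 859 (2015).

[22] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Theorem 17.5.10; stated in this form in C. D. Sogge, arXiv:math/0202032, Sec. 2.
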